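\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\LREC}{\ensuremath{\mathsf{LREC}_=}}
\newcommand{\LOGSPACE}{\textup{\textsf{LOGSPACE}}}
\newcommand{\PTIME}{\textup{\textsf{PTIME}}}
\newcommand{\logic}[1]{\textup{\textsf{#1}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\code}{\operatorname{code}}
\newcommand{\inn}{\operatorname{in}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\lab}{\mathtt{C}}

\title{L-Recursion and Logarithmic Space on Minor-Closed Classes of Graphs}
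\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The logic \LREC\ of Grohe, Gru\ss ien, Hernich and Laubner extends
first-order logic with counting by a recursion operator that can be evaluated
in logarithmic space. Its authors showed that it captures \LOGSPACE\ on trees
and on interval graphs, and asked about graphs of bounded tree width and planar
graphs. We prove that \LREC\ captures \LOGSPACE\ on every class of bounded tree
width, and that it does not capture \LOGSPACE\ on planar graphs, even of
maximum degree three.

Consequently, \LREC\ captures \LOGSPACE\ on a minor-closed class if and only if
the class has bounded tree width. Our lower bound also shows that neither
planarity nor directed reachability is definable in \LREC. The latter answers
another question of the same authors.
\end{abstract}

\maketitle

\section{Introduction}

A logic \emph{captures} a complexity class if the properties it defines are
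exactly the properties of that complexity. On ordered structures such logics
are known for the standard classes. For instance, deterministic transitive
closure logic \logic{DTC} captures \LOGSPACE\ \cite{Imm87}. Without an order,
no logic is known for \PTIME\ or for \LOGSPACE, and one asks instead on which
classes of graphs a given logic suffices.

For \PTIME\ there is a very general answer. Fixed-point logic with counting
captures \PTIME\ on planar graphs \cite{Gro98}, on graphs of bounded tree width
\cite{GM99}, and indeed on every class that excludes a minor \cite{Gro17}.

For \LOGSPACE, transitive closure logics with counting already fail on trees
\cite{EI00}. Grohe, Gru\ss ien, Hernich and Laubner \cite{GGHL} overcame this
with the logic \LREC, in which a resource term limits a recursive definition.
They proved that \LREC\ captures \LOGSPACE\ on trees and on interval graphs.
They asked whether this extends to planar graphs and to graphs of bounded tree
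width, and whether \LREC\ can express directed reachability. Gru\ss ien
\cite{Gru19} later added the chordal claw-free graphs to the list of positive
cases. Planar graphs \cite{DLNTW} and graphs of bounded tree width \cite{ES17}
can be canonised in logarithmic space, but these algorithms are given an
ordered encoding of the graph. On the negative side, \LREC\ is strictly weaker
than choiceless logarithmic space \cite{GS19}, and Dawar and Ferreira Santos
\cite{DS22} showed that it cannot define the \PTIME-complete path systems
problem. Van Bergerem et al.\ \cite{BGKO} translated \LREC\ into counting logic
with boundedly many variables and logarithmic quantifier depth. That
translation cannot rule out planar graphs, since the latter logic identifies
all of them \cite{GK21}. To our knowledge, the three questions have remained
open.

We answer all three. First, \LREC\ defines a canonisation of the graphs of tree
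width at most $k$, for every $k$, and hence captures \LOGSPACE\ on them. Second,
it does not capture \LOGSPACE\ on planar graphs of maximum degree three. By the
grid theorem, these two results settle the matter for all minor-closed classes:
\begin{quote}
\emph{\LREC\ captures \LOGSPACE\ on a minor-closed class of graphs if and only
if the class has bounded tree width.}
\end{quote}
Third, \LREC\ does not define directed reachability. So it does not contain
transitive closure logic, which strengthens the separation from least
fixed-point logic in \cite{DS22}. The lower bounds rest on no
complexity-theoretic assumption.

The positive result draws on several earlier ideas. The canonical separators
are those of Lokshtanov, Pilipczuk, Pilipczuk and Saurabh \cite{LPPS}. Paying
for a choice by a decrease in size is the principle behind the algorithms of
Lindell \cite{Lin92} and of Elberfeld and Schweitzer \cite{ES17}. What we need
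in addition is a definable decomposition of logarithmic depth in which the
products of in-degrees along paths are polynomial. We obtain it from a laminar
family of sets whose neighbourhoods are cliques.

For the negative results we construct cubic planar graphs on which every
formula is local with polylogarithmic radius, while the diameter is polynomial.
Locality was used in \cite{GGHL} against the weaker logic without quotients.
The observation that large in-degrees exhaust the resource is central both
there and in \cite{DS22}. Those proofs use graphs with many automorphisms. Ours
uses reflections that exist only locally. The argument that exploits them is a
finite analogue of a theorem of Caprace and De Medts \cite{CDM} on open
subgroups of groups acting on trees, and the induction around it is in the
spirit of Cook and Rackoff \cite{CR80}.

Section~\ref{sec:basics} fixes notation and recalls the logic.
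Section~\ref{sec:tw} treats bounded tree width. The locality theorem is proved
in Section~\ref{sec:local}, which does not depend on Section~\ref{sec:tw}.
Section~\ref{sec:cons} derives the inexpressibility results and the dichotomy,
and Section~\ref{sec:concl} lists some open problems.

\section{Basic Definitions}\label{sec:basics}

We write $[m]$ for $\{1,\dots,m\}$ and $\tilde a$ for the set of entries of a
tuple $\bar a$. Logarithms are to base~$2$. Graphs are finite, simple and
undirected unless stated otherwise, and $n$ is the number of vertices of the
graph $G=(V,E)$ under consideration. For $A\subseteq V$, the set $N(A)$ consists
of the vertices outside $A$ with a neighbour in $A$, and $B_r(A)$ consists of
the vertices at distance at most $r$ from $A$. The distance between two sets or
tuples is the least distance between their elements, and is $\infty$ if one of
them is empty. In a directed graph, $\deg^-$ and $\deg^+$ denote in-degree and
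out-degree. See \cite{Die} for tree width and minors.

First-order logic with counting has variables for vertices and variables for
the numbers $0,\dots,n$. Tuples of numbers represent larger numbers in base
$n+1$. The logic \LREC\ \cite[Section~6]{GGHL} adds formulae
\[
 [\mathsf{lrec}_{\bar u,\bar v,\bar p}\ \varphi_=,\ \varphi_{\mathtt E},\
 \varphi_{\mathtt C}](\bar w,\bar r).
\]
Here $\bar u,\bar v,\bar w$ are tuples of variables of matching sorts, and
$\bar p,\bar r$ are tuples of number variables. The formula
$\varphi_=(\bar u,\bar v)$ generates an equivalence relation on the possible
values of $\bar u$. For classes $K,K'$ let $K\to K'$ if
$\varphi_{\mathtt E}(\bar u,\bar v)$ holds for some representatives. Let
$\lab(K)$ be the set of numbers $\bar p$ for which
$\varphi_{\mathtt C}(\bar u,\bar p)$ holds for some representative of $K$. The
three subformulae may have further free variables, the \emph{parameters}.
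Define $X$ by
\begin{equation}\label{eq:X}
 (K,\ell)\in X\iff \ell>0\ \text{ and }\
 \Bigl|\Bigl\{K' \Bigm| K\to K',\
 \Bigl(K',\Bigl\lfloor\frac{\ell-1}{\deg^-(K')}\Bigr\rfloor\Bigr)\in X\Bigr\}\Bigr|
 \in\lab(K).
\end{equation}
The formula holds if the class of $\bar w$ and the number $\bar r$ form a pair
in $X$.

We use the following facts from \cite{GGHL}. The data complexity of \LREC\ is
in \LOGSPACE. The logic contains deterministic and symmetric transitive closure
logic with counting, so it can do arithmetic and count the classes of a
definable equivalence relation. It is closed under transductions: if a
structure is defined on tuples of vertices and numbers of $G$ by \LREC-formulae,
then every \LREC-formula about that structure translates into one about $G$.

We say that \LREC\ \emph{captures \LOGSPACE\ on a class $\mathcal C$} if every
isomorphism-invariant property of graphs in \LOGSPACE\ is expressed on
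$\mathcal C$ by an \LREC-sentence. A \emph{canonisation} of $\mathcal C$ is a
formula $\gamma(p,q)$ that defines, in every $G\in\mathcal C$, a graph on $[n]$
isomorphic to $G$. Since \logic{DTC} captures \LOGSPACE\ on ordered structures,
a canonisation implies capture.

\emph{Definable} means definable in \LREC, uniformly on the class at hand.
Objects may be represented by tuples of bounded length modulo a definable
equivalence relation. A \emph{circuit} is a directed acyclic graph with a set
$\lab(g)$ of numbers at each gate $g$. A gate is \emph{true} if its number of
true out-neighbours lies in $\lab(g)$. As in \cite{GGHL}, a circuit has the
\emph{$m$-path property} if on every path the in-degrees of all gates but the
first have product at most $m$.

\begin{lemma}\label{lem:circuit}
In a definable circuit with the $n^{O(1)}$-path property, the set of true gates
is definable.
\end{lemma}

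\begin{proof}
Let $a(g)$ be the maximal length of a path from $g$, and $b(g)$ the maximal
product of in-degrees on such a path, omitting $g$. If
$\ell\ge(a(g)+1)b(g)$ and $g\to g'$, then
$\lfloor(\ell-1)/\deg^-(g')\rfloor\ge(a(g')+1)b(g')$. By induction, for such
$\ell$ we have $(g,\ell)\in X$ if and only if $g$ is true. Both $a$ and $b$ are
polynomially bounded, so a long enough tuple $\bar r$ holds a suitable $\ell$.
\end{proof}

\section{Capturing Logspace on Graphs of Bounded Tree Width}\label{sec:tw}

\begin{theorem}\label{thm:tw}
For every $k$, the class of graphs of tree width at most $k$ has an
\LREC-canonisation. Hence \LREC\ captures \LOGSPACE\ on this class.
\end{theorem}

We first show that a certain kind of decomposition suffices for canonisation,
and then construct one. In this section, \emph{bounded} means bounded in terms
of $k$.

\subsection{Canonising Along a Scheme}

The following notion is a variant of the treelike decompositions of
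\cite{Gro17}.

\begin{definition}
A \emph{scheme} for $G$ is a directed acyclic graph whose nodes $x$ carry
non-empty sets $C_x\subseteq V$, with a distinguished root that carries $V$.
Each node is of one of two kinds.
\begin{itemize}
\item A \emph{choice node} $x$ has at least one child, and $C_y=C_x$ for all
  children $y$. We put $Z_x=\emptyset$.
\item A \emph{split node} $x$ also carries a set $Z_x\subseteq C_x$. The sets
  $C_y$ of its children partition $C_x\setminus Z_x$, and no edge of $G$ joins
  two of them.
\end{itemize}
The \emph{width} is the maximum of all $|N(C_x)|$ and $|Z_x|$. The \emph{cost}
of an edge $(x,y)$ is $\deg^-(y)$ if $x$ is a split node, and
$\deg^+(x)\deg^-(y)$ otherwise. A family of schemes is \emph{economical} if the
width is bounded, and every path has length $O(\log n)$ and product of costs
$n^{O(1)}$.
\end{definition}

\begin{lemma}\label{lem:lift}
A class of graphs with definable economical schemes has an \LREC-canonisation.
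\end{lemma}

\begin{proof}
Steps 2 and 3 adapt the treatment of trees in \cite{Lin92} and
\cite[Section~4]{GGHL}.

\emph{Step 1: Registers.}
Let $c$ bound the width, and fix an ordered set of $2c$ symbols, called
\emph{registers}. We build a new scheme. For each node $x$ and each injection
$f$ of $N(C_x)$ into the registers, it has a choice node $[x,f]$ carrying $C_x$.
If $x$ is a choice node, the children of $[x,f]$ are the nodes $[y,f]$ for the
children $y$ of $x$. If $x$ is a split node, they are split nodes
$\langle x,g\rangle$, one for each injective extension $g$ of $f$ to
$N(C_x)\cup Z_x$. The children of $\langle x,g\rangle$ are the nodes
$[y,g|_{N(C_y)}]$ for the children $y$ of $x$. This makes sense because
$N(C_y)\subseteq N(C_x)\cup Z_x$.

Paths at most double in length, and costs grow by bounded factors, so the new
scheme is economical. From now on we work with it. Each node $x$ has an
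injection $f_x$ of $N(C_x)\cup Z_x$ into the registers, and for each child $y$
the maps $f_y$ and $f_x$ agree on $N(C_y)$. The \emph{type} of $x$ records its
kind, the sets $f_x(N(C_x))$ and $f_x(Z_x)$, and the image of
$G[N(C_x)\cup Z_x]$ under $f_x$. There are boundedly many types, and we order
them arbitrarily.

Call $|C_x|$ the \emph{size} of $x$. For an edge $(x,y)$, let $b(x,y)$ be the
number of children of $x$ whose size is at least that of $y$. Then
$b(x,y)\le\deg^+(x)$, and $b(x,y)\le|C_x|/|C_y|$ if $x$ is a split node. The
latter quotients telescope, so along every path
\begin{equation}\label{eq:prod}
 \prod_{(x,y)}2\,b(x,y)\deg^-(y)\le n^{O(1)}.
\end{equation}

\emph{Step 2: A preorder.}
Let $m_s(x)$ be the number of children of $x$ of size $s$. The \emph{profile}
of $x$ lists its size, its type, and $m_1(x),\dots,m_n(x)$. Let $\code(x)$
consist of the profile of $x$ followed by the increasing list of the codes of
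its children. Codes are compared lexicographically, and $x\prec x'$ means
$\code(x)<\code(x')$. We define $\prec$ by a circuit with gates $L(x,x')$.

Profiles can be compared by counting. If they differ, $L(x,x')$ is a constant.
Suppose they agree, and let $m=m_s(x)$ and $i\in[m]$. The $i$th smallest child
of $x$ of size $s$ strictly precedes the $i$th smallest child of $x'$ of size
$s$ if and only if the following holds: at least $i$ children $y$ of $x$ of
size $s$ satisfy $y\prec y'$ for at least $m-i+1$ children $y'$ of $x'$ of
size~$s$. We express this by a threshold gate $A(x,x',s,i)$. It reads threshold
gates $B(x,x',y,i)$, which read gates $L'(x,x',y,y')$, which copy $L(y,y')$.
Finally,
\[
 L(x,x')=\bigvee_{(s,i)}\Bigl(A(x,x',s,i)\wedge
 \neg\!\!\bigvee_{(s',i')<(s,i)}\!\!A(x',x,s',i')\Bigr),
\]
where pairs are ordered lexicographically.

Let $b$ be the number of children of $x$ of size at least $s$, which is the
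same for $x'$. Then $A(x,x',s,i)$ has in-degree at most $b+1$, and
$L'(x,x',y,y')$ has in-degree at most $b$ when $y$ has size $s$. The gate
$L(y,y')$ has in-degree at most $\deg^-(y)\deg^-(y')$, and all other gates have
in-degree~$1$. A path in the circuit follows two paths in the scheme. So
\eqref{eq:prod} gives the $n^{O(1)}$-path property, and $\prec$ is definable by
Lemma~\ref{lem:circuit}.

\emph{Step 3: The copy.}
For each node $x$ we define a graph $K_x$ on $[|C_x|]\cup f_x(N(C_x))$. For a
choice node, let $K_x=K_y$ for a $\prec$-minimal child $y$. For a split node,
name the vertices of $N(C_x)$ by their registers, and name those of $Z_x$ by
$1,\dots,|Z_x|$ in the order of their registers. The type of $x$ gives the
edges between these names. Divide the remaining numbers into consecutive
blocks, one of length $|C_y|$ for each child $y$, in order of increasing code.
For each $y$ insert a copy of $K_y$, shifting its numbers into the block of $y$
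and replacing each register $f_y(v)$ by the name of $v$.

By induction, $K_x$ depends only on $\code(x)$, so ties do not matter. Also by
induction, some isomorphism from $G[C_x\cup N(C_x)]$ to $K_x$ extends
$f_x|_{N(C_x)}$. At the root we obtain a copy of $G$ on $[n]$.

It remains to define the edges of $K_x$. We use a gate $K(x,e)$ for each pair
$e$ of vertices of $K_x$. The blocks are definable from $\prec$ by counting.
Either the answer for $e$ can be read off from the type of $x$ and the blocks,
or $e$ corresponds to a pair $e'$ in $K_y$ for all children $y$ with one
particular code. In the second case $K(x,e)$ is the disjunction, over these
$y$, of gates $K'(x,y,e')$ that copy $K(y,e')$. For a split node, $e$ is
determined by $e'$ and a block belonging to that code; for a choice node,
$e=e'$. So $K'(x,y,e')$ has in-degree at most $b(x,y)$. The gate $K(y,e')$ has
in-degree at most $\deg^-(y)$. Now apply \eqref{eq:prod} and
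Lemma~\ref{lem:circuit} again.
\end{proof}

\subsection{Parts and Clique Parts}

Let $G$ have tree width at most $k$, and put $\kappa=k+1$. We pass to the
\emph{improved graph} $H\supseteq G$, as in \cite{LPPS}. In $H$, two distinct
vertices are adjacent unless some set of at most $\kappa$ other vertices
separates them in $G$. This graph is definable. Two vertices that share no bag
in a tree decomposition of $G$ of width $k$ are non-adjacent in $H$. So $H$ has
tree width at most $k$, and its cliques have at most $\kappa$ vertices. No edge
of $H$ joins different components of $G-S$ if $|S|\le\kappa$. So any two
non-adjacent vertices of $H$ are separated in $H$ by at most $\kappa$ other
vertices.

An economical scheme for $H$ is also one for $G$. For the rest of this section,
all graph notions refer to $H$.

A \emph{part} is a non-empty connected set $C$ of vertices. It is a
\emph{clique part} if $N(C)$ is a clique, possibly empty. A part with boundedly
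many neighbours is represented by its neighbours and one of its vertices, so we
can quantify over such parts. Put $\tau=3(\kappa+1)$ and $w=\tau+\kappa\tau^2$.
The next lemma is a variant of the construction in \cite[Section~3]{LPPS}.

\begin{lemma}\label{lem:Z}
To every part $C$ with $|N(C)|\le w$ that is not a clique part, one can
definably assign a non-empty set $Z(C)\subseteq C$ of bounded size such that
\begin{enumerate}
\item every component of $C\setminus Z(C)$ has at most $w$ neighbours, and
\item $Z(C)$ is disjoint from every clique part contained in $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
An \emph{$L$--$R$ separator} is a set that meets all paths from $L$ to $R$. It
may intersect $L$ and $R$. Among the separators of minimum size there is a
unique one whose deletion leaves an inclusion-minimal set of vertices reachable
from $L$; see \cite[Section~2]{LPPS}. We call it \emph{leftmost}. It is
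definable when its size is bounded. Let $S=N(C)$.

Suppose first that $|S|\le\tau$. For each ordered pair $u,v$ of non-adjacent
vertices of $S$, take the leftmost separator of $N(u)\cap C$ and $N(v)\cap C$
in $H[C]$. It is non-empty and has at most $\kappa$ vertices. Let $Z(C)$ be the
union of these separators. Then (1) holds by the choice of $w$.

Suppose now that $|S|>\tau$. Consider all sets $L,R\subseteq S$ of size
$\kappa+1$ that have an $L$--$R$ separator of size at most $\kappa$ in
$H'=H[C\cup S]$. Let $Z(C)$ be the set of vertices of $C$ that lie in the
leftmost separator $W$ of some such pair. Pairs of this kind exist. Indeed, a
graph of tree width less than $\kappa$ has a separation $(A,B)$ of order at
most $\kappa$ with $|S\setminus A|,|S\setminus B|\le 2|S|/3$
\cite[Section~2]{LPPS}, and we can take $L\subseteq A$ and $R\subseteq B$. Each
$W$ meets $C$, because otherwise $C$ would connect $L\setminus W$ to
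$R\setminus W$.

For (1), delete the separators $W$ one at a time. It suffices to show that
$|N(D')|\le|N(D)|$ whenever $D\subseteq C$ is a part and $D'$ is a component of
$D\setminus W$. Let $(A,B)$ be a separation of $H'$ with $L\subseteq A$,
$R\subseteq B$ and $A\cap B=W$. By symmetry assume $D'\subseteq A\setminus B$.
The separation $(A\cup D\cup N(D),\,B\setminus D)$ shows that
$(W\setminus D)\cup(N(D)\setminus A)$ is an $L$--$R$ separator. Since $W$ has
minimum size, $|W\cap D|\le|N(D)\setminus A|$. As
$N(D')\subseteq(N(D)\cap A)\cup(W\cap D)$, the inequality follows.

For (2), note that an induced path with both ends outside a clique part avoids
that part. By Menger's theorem, a minimum separator $W$ lies on a family of
$|W|$ disjoint paths, and it lies on every such family. If $|S|>\tau$, shorten
these paths to induced paths with the same ends, which are in $S$. If
$|S|\le\tau$, add the ends $u,v$ and shorten them to induced $u$--$v$ paths. In
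both cases $W$ avoids all clique parts contained in $C$.
\end{proof}

Clique parts may overlap, but a suitable weight selects a laminar family among
them. Define
\[
 \mu(D)=3^{|N(D)|}\,|D|.
\]
Two parts \emph{touch} if they intersect or are joined by an edge.

\begin{lemma}\label{lem:union}
If two clique parts $D,D'$ touch and neither contains the other, then
$D\cup D'$ is a clique part and $\mu(D\cup D')<\max\{\mu(D),\mu(D')\}$.
\end{lemma}

\begin{proof}
The clique $N(D)$ meets $D'$, so it is contained in $D'\cup N(D')$. The same
holds with $D$ and $D'$ exchanged. Hence $N(D\cup D')$ is a proper subset of
both $N(D)$ and $N(D')$. It follows that
$\mu(D\cup D')\le(\mu(D)+\mu(D'))/3$.
\end{proof}

For $i\ge-1$, let $U_i$ be the union of all clique parts $D$ with
$\mu(D)\le2^i$. The components of $U_i$ are the \emph{$i$-zones}. By
Lemma~\ref{lem:union}, they are precisely the maximal clique parts with
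$\mu\le2^i$. The \emph{level} of a zone is the least $i$ for which it is an
$i$-zone. Any two zones are nested or disjoint. The components of $H$ are
zones, so all levels are at most $\lceil\log n\rceil$.

\subsection{Balancing}

Iterating Lemma~\ref{lem:Z} decomposes a part until only clique parts remain,
but this can take linearly many steps. We shorten the process using the
critical nodes of Gazit, Miller and Teng \cite{GMT}.

\begin{lemma}\label{lem:balance}
For every part $C$ with $|N(C)|\le w$ there is a definable rooted tree $T(C)$
with the following properties. Its nodes carry parts, and its root carries $C$.
Some leaves are called \emph{exits}. They carry the maximal clique parts
contained in $C$, each exactly once. All other nodes are split nodes, and the
width is bounded. The depth is at most $\log|C|+1$, and an exit carrying $D$
has depth at most $\log(|C|/|D|)+2$.
\end{lemma}

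\begin{proof}
Let $T_0$ be the following tree of parts with root $C$. A clique part $Y$ has no
children, and we put $Z(Y)=\emptyset$. The children of any other part $Y$ are
the components of $Y\setminus Z(Y)$. A part $Y$ belongs to $T_0$ if and only if
it is reached from $C$ by repeatedly passing to the child that contains $Y$.
This is reachability of a sink in an acyclic graph of out-degree at most one.
It coincides with undirected reachability, so $T_0$ is definable. By
Lemma~\ref{lem:Z}(2), the clique parts in $T_0$ are the maximal clique parts
contained in $C$.

Put $\beta(Y)=N(Y)\cup Z(Y)$. Two nodes of $T_0$ are nested or do not touch, so
$\beta(Y)$ can meet a node $Y'$ only if $Y\subseteq Y'$. Call $Y$
\emph{$j$-marked} if $\lfloor|Y|/2^j\rfloor$ is positive and exceeds
$\lfloor|Y'|/2^j\rfloor$ for all children $Y'$. Let $W_j$ be the union of the
sets $\beta(Y)$ over all $j$-marked $Y$. A $(j+1)$-marked node is $j$-marked,
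every node is $0$-marked, and no node is $j_0$-marked for
$j_0=\lfloor\log|C|\rfloor+1$. The sets $W_j$ avoid the clique parts in $T_0$.

The nodes of $T(C)$ are pairs $(j,P)$, where $P$ is a component of
$C\setminus W_j$. The root is $(j_0,C)$. If $P$ is a clique part in $T_0$, then
$(j,P)$ is an exit; this is always the case when $j=0$. Otherwise $(j,P)$ is
split by $P\cap W_{j-1}$, and its children are the pairs $(j-1,P')$ with
$P'\subseteq P$. A clique part $D$ in $T_0$ is $j$-marked if $2^j\le|D|$, and
it is then a component of $C\setminus W_j$. This gives the depth bounds.

To bound the width, let $(j,P)$ be a split node, and let $Y$ be the smallest
node of $T_0$ containing $P$. Then $Y$ is not a clique part and $P$ meets
$Z(Y)$, so $Y$ is not $j$-marked. Let $a=\lfloor|Y|/2^j\rfloor$. If $a=0$, put
$Y^*=\emptyset$. Otherwise descend from $Y$ through children $Y'$ with
$\lfloor|Y'|/2^j\rfloor=a$ until a $j$-marked node $Y^*$ is reached. In both
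cases $|Y\setminus Y^*|<2^j$, and $P$ avoids $Y^*\cup N(Y^*)$.

A node $Y'\subseteq Y$ that is not contained in $Y^*$ either lies on the path
just followed or is disjoint from $Y^*$. In neither case is it $j$-marked.
Hence $N(P)\subseteq N(Y)\cup N(Y^*)$.

Moreover, $P\cap W_{j-1}$ is covered by the sets $\beta(Y')$ for those of these
nodes that are $(j-1)$-marked. At most one of them lies on the path, because
$\lfloor|Y'|/2^{j-1}\rfloor$ takes only the values $2a+1$ and $2a$ from $Y$
down to $Y^*$. At most one is disjoint from $Y^*$. Indeed, such nodes have
$\lfloor|Y'|/2^{j-1}\rfloor=1$, so two of them cannot be nested, and they
cannot be disjoint since $|Y\setminus Y^*|<2^j$.
\end{proof}

\subsection{Constructing the Scheme}

At a clique part we have to make a choice. We keep track of choices within a
zone and forget them on entering a smaller zone.

Fix a zone $D$ of level $i$. Call a clique part \emph{big} if it is contained
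in $D$ but not in $U_{i-1}$. A big part $M$ has $\mu(M)>2^{i-1}\ge|D|/2$, and
therefore $|M|>|D|/q$ for $q=2\cdot3^\kappa$. Call it \emph{tight} if
$\mu(M')>\mu(M)$ for all big $M'\subsetneq M$. A part is \emph{saturated} if it
contains every $(i-1)$-zone that it meets. The zone $D$ itself is big and
saturated.

Let $C$ be big and saturated. Among the big parts $M\subseteq C$ with least
$\mu(M)$, let $\mathcal M(C)$ be the set of inclusion-minimal ones. They are
tight. The \emph{options} of $C$ are the following sets.
\begin{enumerate}
\item[(a)] If $C$ is not tight: the sets $N(M)\cap C$ for $M\in\mathcal M(C)$.
\item[(b)] If $C$ is tight and contains an $(i-1)$-zone: the sets $N(D')\cap C$
  for the $(i-1)$-zones $D'\subseteq C$ of maximum size.
\item[(c)] Otherwise: the sets $\{v\}$ for $v\in C$.
\end{enumerate}

\begin{lemma}\label{lem:options}
Every option is a non-empty subset of $C\setminus U_{i-1}$ of size at most
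$\kappa$. There are at most $q|D|$ options, and at most $q|D|/|D'|$ if $C$
contains an $(i-1)$-zone $D'$.
\end{lemma}

\begin{proof}
Options are non-empty because $C$ is connected and the parts $M$ and $D'$ in
(a) and (b) are proper subsets of $C$. In case (a), suppose that $N(M)\cap C$
meets an $(i-1)$-zone $D'$. Then $D'\subseteq C$, and Lemma~\ref{lem:union}
shows that $M\cup D'$ is a big part in $C$ of smaller weight than $M$. This is
a contradiction. The same lemma shows that the members of $\mathcal M(C)$ are
disjoint, so there are at most $q$ of them. In case (b), the $(i-1)$-zones do
not touch one another, and at most $|C|/|D'|$ of them have maximum size. In
case (c), $C$ avoids $U_{i-1}$.
\end{proof}

We define a tree $S_D$, starting with $C=D$. A big saturated part $C$ gives a
choice node. It has one child for each option $Z$, namely a split node carrying
$C$ and $Z$. Below this child we attach $T(C')$ for each component $C'$ of
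$C\setminus Z$. Note that $|N(C')|\le2\kappa\le w$.

The part $C'$ is saturated. Each $(i-1)$-zone in $C'$ lies in an exit of
$T(C')$, and the exits are disjoint, so they are saturated too. An exit that
carries a big part becomes a choice node, and we continue from there. Every
other exit carries an $(i-1)$-zone, and there we stop.

\begin{lemma}\label{lem:fewchoices}
Every path in $S_D$ has at most $c_0=2\kappa+q+3$ choice nodes.
\end{lemma}

\begin{proof}
Let $C_1\supsetneq C_2\supsetneq\cdots$ be the parts at the choice nodes of the
path. If $C_a$ is tight, then all later parts have larger weight and smaller
size, and hence more neighbours. So at most $\kappa+1$ of the parts are tight.

Suppose $C_a$ is neither tight nor last, and the path takes the option
$N(M)\cap C_a$. Deleting this option leaves $M$ as a component. So either
$C_{a+1}=M$, which is tight, or $M\subseteq C_a\setminus C_{a+1}$. The first
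case occurs at most $\kappa+1$ times. The second occurs at most $q$ times,
because it produces disjoint big parts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tw}]
Take the trees $S_D$ for all zones $D$. Identify each exit at which we stopped,
carrying a zone $D'$, with the root of $S_{D'}$. Add a root, a split node
carrying $V$ and $\emptyset$, whose children are the roots of $S_D$ for the
components $D$ of $H$. The result is a scheme of bounded width. A node of $S_D$
is described by $D$, the parts and options at the choice nodes above it, and
its position in the current tree $T(C')$. By Lemma~\ref{lem:fewchoices} this is
a tuple of bounded length, and the scheme is definable.

Only the root of a tree $S_{D'}$ can have in-degree greater than one. If $D'$
is not a component of $H$, all edges into this root come from $S_D$, where $D$
is the smallest zone properly containing $D'$. Their number is the number of
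paths in $S_D$ from its root to an exit carrying $D'$. At a split node such a
path has only one continuation. So by Lemmas~\ref{lem:options}
and~\ref{lem:fewchoices} the in-degree is at most $(q|D|/|D'|)^{c_0}$.

Thus a path from the root of $S_D$ to the root of $S_{D'}$ has product of costs
at most $(q|D|/|D'|)^{2c_0}$. By Lemma~\ref{lem:balance}, its length is at most
$4c_0+\log(|D|/|D'|)$. For a path that stays in $S_D$, the same bounds hold
with $|D'|$ replaced by $1$. A path in the scheme visits $O(\log n)$ trees
$S_D$, because the levels decrease, and the quotients $|D|/|D'|$ telescope.
Hence the schemes are economical, and Lemma~\ref{lem:lift} applies.
\end{proof}

\section{Locality on a Family of Planar Graphs}\label{sec:local}

We now construct cubic planar graphs $G_{t,h}$ with $2t^{h+1}$ vertices and
diameter at least $2^h$. Some of their edges are designated as \emph{basic}.
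Write $\bar a\approx_r\bar b$ if there is an isomorphism from the subgraph
induced by $B_r(\tilde a)$ to the subgraph induced by $B_r(\tilde b)$ that maps
$\bar a$ to $\bar b$ and preserves basic and non-basic edges. We then call
$\bar b$ an \emph{$r$-copy} of $\bar a$.

\begin{theorem}\label{thm:local}
For every \LREC-formula $\varphi(\bar x,\bar p)$ in the language of graphs,
there are a prime $t\ge5$ and a constant $c$ such that the following holds for
all sufficiently large $h$. If $\bar a\approx_{h^c}\bar b$ in $G_{t,h}$ and
$\bar m$ is a tuple of numbers, then
\[
 G_{t,h}\models\varphi[\bar a,\bar m]\iff G_{t,h}\models\varphi[\bar b,\bar m].
\]
\end{theorem}

The idea is as follows. At every scale, the graph consists of identical cells
with dihedral symmetry, joined by edges that are far apart. A walk that crosses
such an edge cannot tell left from right on the other side. If the walk can
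also be run backwards, this ambiguity lets it reach every place that looks
locally the same. So a symmetric closure either keeps a vertex almost fixed or
forgets where it is. The recursion operator can move the almost fixed vertices,
but it has to pay for this with its resource.

\subsection{The Graphs \texorpdfstring{$G_{t,h}$}{G(t,h)}}

Let $t=2s+1\ge5$ be a prime. We define graphs $P_j$ with $t$ \emph{terminals},
indexed by $\ZZ_t$. The graph $P_0$ is the cycle on $\ZZ_t$. Its vertices are
its terminals, and its edges are the basic edges. The graph $P_{j+1}$ consists
of copies $P_j^a$ of $P_j$, for $a\in\ZZ_t$, arranged in a ring. For each
$b\in[s]$, terminal $b$ of $P_j^a$ is joined to terminal $-b$ of $P_j^{a+1}$.
Terminal $a$ of $P_{j+1}$ is terminal $0$ of $P_j^a$. Finally, $G=G_{t,h}$
consists of two copies of $P_h$, with corresponding terminals joined by $t$
\emph{top edges}.

By induction, $P_j$ can be drawn in a disc with its terminals on the boundary
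in cyclic order. So $G$ is planar. It is also connected and cubic. The vertices
of $P_j$ are naturally the words in $\ZZ_t^{j+1}$. For $\varepsilon=\pm1$ and
$b\in\ZZ_t$, the map
\[
 (a_j,a_{j-1},\dots,a_0)\mapsto
 (\varepsilon a_j+b,\ \varepsilon a_{j-1},\dots,\varepsilon a_0)
\]
is an automorphism of $P_j$ that acts on the terminals by
$a\mapsto\varepsilon a+b$. We call these maps \emph{symmetries}.

For $j\le h$, the construction partitions $V$ into copies of $P_j$, the
\emph{$j$-cells}. Edges between different $j$-cells are \emph{$j$-links}. Each
terminal of a $j$-cell lies on exactly one $j$-link, and no other vertex lies
on one. A map between two copies of $P_j$ is \emph{regular} if it is a symmetry
when both are identified with $P_j$.

\begin{lemma}\label{lem:cells}
Let $j\le h$.
\begin{enumerate}
\item Distinct $j$-links have distance at least $2^j$, and a $j$-cell has
  diameter less than $t^{j+1}$.
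\item Every injective homomorphism from $P_j$ to $G$ that maps basic edges to
  basic edges is a regular map onto a $j$-cell.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A path between distinct terminals of $P_{j+1}$ contains paths between
distinct terminals in two copies of $P_j$. So distinct terminals of $P_j$ have
distance at least $2^j$. A shortest path among those joining distinct links
lies in one cell and joins two of its terminals. The second statement holds
because a cell is connected and has $t^{j+1}$ vertices.

(2) For $j=0$, the basic edges form disjoint $t$-cycles. In the step from $j$
to $j+1$, the copies $P_j^a$ are mapped regularly onto distinct $j$-cells. Two
$j$-cells are joined by more than one edge only if they are consecutive in a
$(j+1)$-cell. As $s\ge2$, the image is a $(j+1)$-cell. After composing with a
symmetry, we may assume that $P_j^a$ goes to its $a$th subcell for all $a$. On
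each $P_j^a$ the map is then a symmetry that preserves the sets of terminals
$\{1,\dots,s\}$ and $\{-1,\dots,-s\}$. Such a symmetry is the identity.
\end{proof}

The next lemma says that a few small balls cannot separate large pieces of $G$.

\begin{lemma}\label{lem:conn}
Let $t\ge4k+3$, $2^i>2d$ and $i+2k\le h$. Let $O$ be a set of at most $k$
vertices. Then all vertices at distance greater than $d+t^{i+2k+1}$ from $O$ lie
in one component of $G-B_d(O)$.
\end{lemma}

\begin{proof}
A ball of radius $d$ meets at most one $i$-link, and hence at most two
$i$-cells. Call the $i$-cells that meet $B_d(O)$ \emph{bad}, and delete them.
There are at most $2k<s$ bad cells.

We claim that if an $\ell$-cell contains $\beta\le\ell-i$ bad cells, then one
of its remaining components contains all but at most $\beta$ of its terminals.
This \emph{main component} is unique, as $\beta<t/2$. The claim is clear for
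$\beta=0$. If $\beta\ge1$ and all bad cells lie in one subcell, the other $t-1$
subcells form a connected set with $t-1$ terminals. Otherwise each subcell has
at most $\beta-1$ bad cells and, by induction on $\ell$, a main component. The
main components of two consecutive subcells together miss fewer than $s$
terminals, so one of the $s$ links between the subcells joins them. The union
of these main components contains terminal $0$ of every subcell without bad
cells. This proves the claim.

So every $\ell$-cell with $\ell\ge i+2k$ has a main component. The last
argument also shows that for $\ell>i+2k$ it contains the main components of the
subcells, and that the main components of the two $h$-cells are adjacent.
Finally, a vertex as in the statement lies in an $(i+2k)$-cell without bad
cells, which is its own main component.
\end{proof}

Let $T_j$ be the infinite graph obtained from the $t$-regular tree by replacing
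each node with a copy of $P_j$, again called a cell. Each edge of the tree
becomes a link between two terminals, and each terminal is used once. A
\emph{chart} is a homomorphism $T_j\to G$ that maps each cell regularly onto a
$j$-cell and maps links to $j$-links. Charts have three properties that we use
repeatedly.
\begin{itemize}
\item A map of this kind defined on a connected union of cells extends to a
  chart, one cell at a time. In particular, any cell can be sent to any
  $j$-cell by any regular map, and any directed link to any directed $j$-link.
\item If two charts agree on a link, we obtain a chart by using the first on
  one side of the link and the second on the other.
\item If $2d<2^j$, a chart maps every ball of radius $d$ isomorphically onto
  the ball of radius $d$ around the image of its centre. This is because both
  balls meet at most one link.
\end{itemize}

\subsection{Local Relations}

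We fix $t$ and let $h$ grow. A number is \emph{moderate} if it is bounded by a
polynomial in $h$, or equivalently in $\log n$. In each statement below, the
polynomials in the conclusion depend only on $t$, the lengths of the tuples,
and the constants and polynomials in the hypothesis. We always assume that $h$
is large in terms of these data. If $d$ is moderate and $j$ is least with
$2^j>d$, then for every constant $c$ the number $t^{j+c}$ is moderate and
$j+c\le h$.

A \emph{configuration} $x$ is a tuple of vertices together with a \emph{label}
from a finite set. No bound will depend on the size of this set. We write
$\tilde x$ for the set of vertices of $x$, and we regard a pair of
configurations as a configuration. Let $x\approx_ry$ if the labels are equal
and the tuples are $r$-copies of each other. A relation or function is
\emph{$r$-local} if it is invariant under $\approx_r$, and \emph{local} if it
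is $r$-local for a moderate $r$. The \emph{$r$-clusters} of $x$ are the
components of the graph on its entries in which two entries are adjacent if
their distance is at most $r$.

Parts (1)--(3) of the next lemma are standard; see \cite[Chapter~4]{Lib04}.

\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}
\item If $g$ witnesses $\bar a\approx_{r+d}\bar b$ and
  $\tilde c\subseteq B_d(\tilde a)$, then
  $\bar a\bar c\approx_r\bar b\,g(\bar c)$.
\item If $\bar a\approx_r\bar b$ and $\bar c\approx_r\bar d$, and both
  $\dist(\bar a,\bar c)$ and $\dist(\bar b,\bar d)$ exceed $2r+1$, then
  $\bar a\bar c\approx_r\bar b\bar d$.
\item If $\bar a\approx_{3r+1}\bar b$, there is a permutation $g$ of $V$ with
  $\bar ac\approx_r\bar b\,g(c)$ for all $c$. Hence locality is preserved by
  quantifying, counting or summing over configurations of bounded length.
\item Let $r,d$ be moderate, and let $\bar a$ and $O\subseteq V$ have bounded
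  size. There is a moderate $d'$ such that every ball of radius $d'$ contains
  an $r$-copy of $\bar a$ at distance greater than $d$ from $O$. Moreover, $G$
  contains at least $2^{2h/3}$ such copies with pairwise distances greater
  than $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) are immediate. For (3), use the given isomorphism on
$B_{2r+1}(\tilde a)$. It preserves the $\approx_r$-classes of single vertices.
So the complements of $B_{2r+1}(\tilde a)$ and $B_{2r+1}(\tilde b)$ contain
equally many vertices of each class. Match these and apply (2).

For (4), note that every vertex starts a shortest path of length $2^{h-1}$, by
Lemma~\ref{lem:cells}(1). Suppose first that $\bar a$ has moderate diameter
$\sigma$. Let $j$ be least with $2^j>2(\sigma+r)$. Lifting $\bar a$ to $T_j$ and
applying charts shows that every $j$-cell meets an $r$-copy of $\bar a$. So
along a shortest path from the centre of the given ball we find, at moderate
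spacing, copies with pairwise distances greater than $2d$. One of the first
$|O|+1$ is as required. For general $\bar a$, place its $(2r+1)$-clusters one
after another in this way, at distance greater than $2r+1$ from each other, and
apply (2). For the last statement, place balls of radius $d'$ along a shortest
path of length $2^{h-1}$ at spacing $2d'+d+1$.
\end{proof}

\subsection{Symmetric Transitive Closures}

\begin{proposition}\label{prop:stc}
Let $t\ge4k+3$, and let $R$ be a local binary relation on configurations with
at most $k$ entries. Then the equivalence relation $\sim$ generated by $R$ is
local.
\end{proposition}

We may assume that $R$ is symmetric and $\rho$-local with $\rho\ge1$. A
\emph{step} is a pair in $R$, and a \emph{walk} is a sequence of configurations
in which consecutive ones form steps. Write $x\sim_ry$ if $x'\sim y'$ for all
$(x',y')\approx_r(x,y)$. This relation is symmetric and $r$-local, and it is
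contained in $\sim$. We have $x\sim_\rho y$ for every step $(x,y)$. If there is
a walk from $x$ to $y$ inside $B_d(\tilde x)$, then $x\sim_{d+\rho}y$. By
Lemma~\ref{lem:basic}(3), for every moderate $r$ there is a moderate $r'$ such
that $x\sim_ry\sim_rz$ implies $x\sim_{r'}z$.

For a non-empty set $I$ of positions, let $x_I$ be the corresponding subtuple
of $x$ and $x_{-I}$ the rest. We say that $x$ is \emph{$(I,r)$-free} if
$\dist(x_I,x_{-I})>r$, and $x\sim y$ whenever $y$ arises from $x$ by replacing
$x_I$ with an $r$-copy at distance greater than $r$ from $x_{-I}$.

The first lemma shows that a cluster that can travel far is free.

\begin{lemma}\label{lem:mix}
For every moderate $\sigma\ge\rho$ there are moderate $L\ge\sigma$ and $r$ with
the following property. Let $z_0,\dots,z_m$ be a walk, and let the entries of
each $z_l$ be divided into a non-empty tuple $\bar a_l$ and a tuple $\bar p_l$
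such that
\begin{enumerate}
\item[(i)] $\diam(\tilde a_l\cup\tilde a_{l+1})\le\sigma$ for all $l<m$,
\item[(ii)] $\dist(\bar a_0,\bar a_m)\ge L$,
\item[(iii)] $\tilde a_l\subseteq B_{3L}(\tilde a_0)$ and
  $\tilde p_l\subseteq B_{3L}(\tilde p_0)$ for all $l$, and
\item[(iv)] $\dist(\bar a_0,\bar p_0)>r$.
\end{enumerate}
Then $z_0$ is $(I,r)$-free, where $I$ is the set of positions of $\bar a_0$.
\end{lemma}

\begin{proof}
Let $j$ be least with $2^j>4\sigma$, and let $L=6t^{j+1}$. We choose $r\ge10L$
below. Fix a chart $f_0\colon T_j\to G$. Charts are isomorphisms on balls of
radius $2\sigma$. So we can lift the tuples $\bar a_l$, one after another, to
tuples $\bar b_l$ in $T_j$ with $f_0(\bar b_l)=\bar a_l$ and
$\diam(\tilde b_l\cup\tilde b_{l+1})\le\sigma$. For every chart $f$ we then have
$f(\bar b_l\bar b_{l+1})\approx_\rho\bar a_l\bar a_{l+1}$.

Charts do not increase distances, so $\dist(\bar b_0,\bar b_m)\ge L$. Truncate
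the walk so that $m$ is the first index with this property. Then all
$\tilde b_l$ lie in $B_{2L}(\tilde b_0)$. Each of $\bar b_0$ and $\bar b_m$
meets one cell or two adjacent cells. By the choice of $L$, at least three
links separate these two groups of cells. Let $e_1,e_2,e_3$ be the first three,
directed away from $\bar b_0$. Their ends are within distance $L$ of every
entry of $\bar b_0$, and hence within $3L$ of every entry of every $\bar b_l$.

Call a $j$-cell of $G$ \emph{safe} if its distance from $\bar p_0$ exceeds
$10L$. Let $z_l^f$ arise from $z_l$ by replacing $\bar a_l$ with $f(\bar b_l)$.
Suppose $f$ maps an end of some $e_i$ into a safe cell. Then all tuples
$f(\bar b_l)$ have distance greater than $2\rho+1$ from all tuples
$\bar p_{l'}$. The same holds for the tuples $\bar a_l$, by (iii) and (iv). So
$z_0^f,\dots,z_m^f$ is a walk, by Lemma~\ref{lem:basic}(2).

Let $e$ be a directed $j$-link with an end in a safe cell, and let $f,f'$ be
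charts with $f(e_i)=f'(e_i)=e$. Let $g$ be the chart that agrees with $f$ on
the side of $e_i$ containing $\bar b_0$, and with $f'$ on the side containing
$\bar b_m$. Then
\[
 z_0^f=z_0^g\sim z_m^g=z_m^{f'}\sim z_0^{f'}.
\]
Thus the $\sim$-class of $z_0^f$ depends only on $i$ and $e=f(e_i)$. Denote it
by $\chi_i(e)$.

Let $Q$ be a safe cell. Let $\inn_a$ and $\out_a$ be the link at its terminal
$a$, directed into and out of $Q$ respectively. The links $e_1$ and $e_2$ meet
their common cell in terminals that differ by some $\Delta\ne0$. This cell can
be mapped onto $Q$ by any regular map, and so
\[
 \chi_2(\out_{a-\Delta})=\chi_1(\inn_a)=\chi_2(\out_{a+\Delta})
 \qquad\text{for all }a\in\ZZ_t.
\]
Since $t$ is an odd prime, $\chi_2$ takes a single value $\out(Q)$ on the links
leaving $Q$. The same argument with $e_2$ and $e_3$ shows that $\chi_2$ takes a
single value $\inn(Q)$ on the links entering $Q$. For adjacent safe cells
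$Q,Q'$ we have $\out(Q)=\inn(Q')$ and $\inn(Q)=\out(Q')$. Therefore $\inn$ and
$\out$ are equal and constant on each non-bipartite component of the adjacency
graph of safe cells.

Apply Lemma~\ref{lem:conn} with $O=\tilde p_0$ and $d=10L+t^{j+1}$. It gives a
moderate $d'\ge d+t^{j+2}$ such that all vertices at distance greater than $d'$
from $\bar p_0$ are connected through safe cells. The $(j+1)$-cell of such a
vertex is a ring of $t$ safe cells, so this component is not bipartite. Put
$r=d'+L$. Then $z_0^f\sim z_0$ for all charts $f$ with
$\dist(f(\bar b_0),\bar p_0)>r$.

Finally, let $g$ witness $\bar a_0\approx_r\bar a'$, where
$\dist(\bar a',\bar p_0)>r$. The map $g\circ f_0$ is defined and injective on
the one or two cells that meet $\bar b_0$. By Lemma~\ref{lem:cells}(2) it is
regular on each of them, and so it extends from these cells to a chart $f$. As
$f(\bar b_0)=\bar a'$, this proves the lemma.
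\end{proof}

The second lemma shows that every configuration is either confined or close to
one with a free part.

\begin{lemma}\label{lem:escape}
There is a moderate $D$ such that every configuration $x$ satisfies one of the
following.
\begin{enumerate}
\item[(A)] $x\sim_Dy$ for all $y\sim x$.
\item[(B)] There are $y$, $I$ and $r\le D$ such that $x\sim_Dy$ and every
  $y'\approx_Dy$ is $(I,r)$-free.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\delta=2k(2\rho+1)$. Call a step $(u,v)$ \emph{short} if
$\tilde u\subseteq B_\delta(\tilde v)$ and
$\tilde v\subseteq B_\delta(\tilde u)$. Put $\lambda_k=\delta$. For
$i=k-1,\dots,0$, apply Lemma~\ref{lem:mix} to
$\sigma_i=2k\lambda_{i+1}+\delta$ to obtain $L_i$ and $r_i$, and put
$\lambda_i=r_i+10L_i$. Let $d_i=\lambda_0+\dots+\lambda_{i-1}$. Let
$\mathcal W$ be the set of configurations reachable from $x$ by a walk inside
$B_{d_k}(\tilde x)$. We take $D$ to be a sufficiently large moderate number. If
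$\mathcal W$ is the whole class of $x$, then (A) holds. Assume that it is not.

\emph{Case 1: Some step $(u,v)$ with $u\in\mathcal W$ is not short.}
Both $u$ and $v$ are related to $x$ by $\sim_{D'}$ for a moderate $D'$, and we
use nothing else about them. So by symmetry we may assume that $u$ has an entry
at distance greater than $\delta$ from $v$. Let $I$ be the set of positions of
$u$ whose $(2\rho+1)$-cluster in $(u,v)$ has no entry of $v$. Then
$I\ne\emptyset$. Define $J$ in the same way for $v$; it may be empty. Put
$r=\delta+2\rho+1$. Using Lemma~\ref{lem:basic}(4), obtain $y$ from $u$ by
replacing $u_I$ with a $\rho$-copy at distance greater than $r$ from
$\tilde u\cup\tilde v$. Then $(y,v)\approx_\rho(u,v)$ is a step, and hence
$x\sim_Dy$.

We show that $y$ is $(I,r)$-free. Let $y^*$ arise by replacing $y_I$ with an
$r$-copy $\bar b$ at distance greater than $r$ from $y_{-I}$. Each entry of
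$v_{-J}$ is within $\delta$ of $y_{-I}$, so its distance from $\bar b$ exceeds
$2\rho+1$. Obtain $v^*$ by replacing $v_J$ with a $\rho$-copy at distance
greater than $2\rho+1$ from $\tilde y\cup\tilde v\cup\tilde b$. Then
$(y,v)\approx_\rho(y,v^*)\approx_\rho(y^*,v^*)$, and so $y\sim v^*\sim y^*$.

This argument depends only on the $\approx_r$-class of $(y,v)$. For every
$y'\approx_Dy$, Lemma~\ref{lem:basic}(3) gives a $v'$ with
$(y',v')\approx_r(y,v)$. Hence (B) holds.

\emph{Case 2: All steps from $\mathcal W$ are short.}
Then $x$ has at least one entry, since otherwise $\mathcal W$ would be closed
under steps. Choose $i$ maximal such that some $y$ reachable from $x$ inside
$B_{d_i}(\tilde x)$ has at least $i+1$ $\lambda_i$-clusters. The value $i=0$
qualifies, and $i<k$. By maximality, every configuration reachable from $y$
inside $B_{\lambda_i}(\tilde y)$ has at most $i+1$ $\lambda_{i+1}$-clusters. In
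particular, $y$ has exactly $i+1$ $\lambda_i$-clusters. Write $L=L_i$, and call
the $3L$-neighbourhoods of these clusters \emph{regions}. Distinct regions have
distance greater than $\lambda_i-6L>\lambda_{i+1}\ge\delta$.

Since $\mathcal W$ is not the whole class, there is a walk $y=z_0,\dots,z_m$ in
which $z_m$ is the first configuration with an entry outside
$B_{2L}(\tilde y)$. Its steps are short. So the walk stays in the regions, and
each $z_l$ has an entry in every region. It follows that the entries of $z_l$
in each region form a single $\lambda_{i+1}$-cluster, of diameter at most
$k\lambda_{i+1}$.

Choose a region in which $z_m$ has an entry outside $B_{2L}(\tilde y)$. Let
$\bar a_l$ consist of the entries of $z_l$ in this region, and $\bar p_l$ of
the others. Conditions (i)--(iv) of Lemma~\ref{lem:mix} hold for $\sigma_i$,
$L_i$ and $r_i$; for (ii), note that
$\dist(\bar a_0,\bar a_m)>2L-\sigma_i\ge L$. If $D\ge2\lambda_i$, an
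isomorphism witnessing $y\approx_Dy'$ maps the walk to a walk from $y'$ that
satisfies the same conditions. Hence (B) holds with $r=r_i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stc}]
We use induction on $k$. For $k=0$ every relation is local. Let $k\ge1$, and
take $D$ from Lemma~\ref{lem:escape}.

A \emph{sketch} $p$ is a configuration with fewer than $k$ entries whose label
records a non-empty set $I$ of positions, a number $r\le D$, an
$\approx_r$-class of $|I|$-tuples, and an original label. A configuration $y$
\emph{realises} $p$ if it has that original label, $y_{-I}$ is the tuple of
$p$, and $y_I$ lies in the recorded class and has distance greater than $r$
from $y_{-I}$. Let $S(x,p)$ hold if there is a $y$ realising $p$ such that
$x\sim_Dy$ and every $y'\approx_Dy$ is $(I,r)$-free. The relation $S$ is local.
By the definition of freeness, $S(x,p)$ and $S(x',p)$ imply $x\sim x'$.

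Let $R'(p,p')$ hold if $S(x,p)$ and $S(x',p')$ for some $x,x'$ that are equal
or form a step. This relation is local. By the induction hypothesis, so is the
equivalence relation $\sim'$ that it generates. We claim that $x\sim x'$ if and
only if
\[
 \exists z\,\bigl(x\sim_Dz\wedge z\sim_Dx'\bigr)\quad\text{or}\quad
 \exists p,p'\,\bigl(S(x,p)\wedge p\sim'p'\wedge S(x',p')\bigr).
\]
Each alternative implies $x\sim x'$. Conversely, take a walk from $x$ to $x'$.
If some configuration $z$ on it satisfies (A), the first alternative holds.
Otherwise every configuration on it is related by $S$ to a sketch, and
consecutive sketches are related by $R'$. This proves the claim. The displayed
condition is local by Lemma~\ref{lem:basic}(3).
\end{proof}

\subsection{Limited Recursion}

We now consider configurations with exactly $k\ge1$ entries. A relation or
function on the classes of an equivalence relation is called local if it is
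local as a relation or function of representatives.

\begin{proposition}\label{prop:lrec}
Let $t\ge4k+3$, and let $q$ be a constant. Let $\sim$ be a local equivalence
relation on configurations. Let $\to$ be a local edge relation on its classes,
and $\lab$ a local labelling of the classes. Define $X$ by \eqref{eq:X}. Then
the set of pairs $(x,\ell)$ with $\ell\le n^q$ and $(x/{\sim},\ell)\in X$ is
local, where $\ell$ is treated as part of the label.
\end{proposition}

\begin{proof}
Classes can be counted by summing $1/|y/{\sim}|$ over configurations $y$. So
counting classes preserves locality. In particular, $\deg^-$ is local.

Let $\sim$ be $\rho$-local, and put $\delta=2k(2\rho+1)$. A vertex $v$ is a
\emph{pin} of a class $K$ if every member of $K$ has an entry within distance
$\delta$ of $v$. This is a local relation. A class has at most $k$ pins with
pairwise distances greater than $2\delta$. Put $\eta=2^{h/2}$.

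\begin{claim}\label{cl:rep}
There is a moderate $d_0$ such that if $Y\subseteq V$ contains all pins of $K$
and a ball of radius $d_0$, then $K$ has a member with all entries in $Y$.
\end{claim}

Suppose $x\in K$ has an entry $v\notin Y$. Since $v$ is not a pin, some
$y\in K$ has no entry within $\delta$ of $v$. The $(2\rho+1)$-cluster of $v$ in
$(x,y)$ then consists of entries of $x$. Using Lemma~\ref{lem:basic}(4),
replace it by a $\rho$-copy inside the ball, at distance greater than $2\rho+1$
from $\tilde x\cup\tilde y$. The new configuration is equivalent to $y$ and has
fewer entries outside $Y$. Repeating this proves the claim.

\begin{claim}\label{cl:pins}
For every local relation $\Rightarrow$ on classes there is a moderate
$\delta_1$ with the following property. If $K\Rightarrow K'$ and fewer than
$\eta$ classes are $\Rightarrow$-predecessors of $K'$, then every pin of $K$ is
within $\delta_1$ of a pin of $K'$.
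\end{claim}

Choose a moderate $\rho_1\ge\delta$ such that $\Rightarrow$ is $\rho_1$-local
and the pin relation is $(\rho_1-\delta)$-local. Put
$\delta_1=\delta+2k(2\rho_1+1)$. Suppose a pin $v$ of $K$ has distance greater
than $\delta_1$ from all pins of $K'$. By Claim~\ref{cl:rep}, some $y\in K'$
avoids $B_{\delta_1}(v)$. Take $x\in K$ and an entry of $x$ within $\delta$ of
$v$. Its $(2\rho_1+1)$-cluster in $(x,y)$ consists of entries of $x$.

By Lemma~\ref{lem:basic}(4), this cluster has at least $2^{2h/3}$
$\rho_1$-copies that are at distance greater than $2\rho_1+1$ from
$\tilde x\cup\tilde y$ and greater than $4\delta$ from each other. Substituting
any of them for the cluster gives an $x'$ with $(x',y)\approx_{\rho_1}(x,y)$.
The class of $x'$ is a predecessor of $K'$, and it has a pin within $\delta$ of
the copy. So at most $k$ of the configurations $x'$ lie in one class. Thus $K'$
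has at least $2^{2h/3}/k\ge\eta$ predecessors, a contradiction.

Call an edge $K\to K'$ \emph{light} if $\deg^-(K')<\eta$, and \emph{heavy}
otherwise.

\begin{claim}\label{cl:drift}
There is a moderate $M$ with the following property. If $K_0\to\dots\to K_m$
consists of light edges, $m\le n^q$ and $\prod_{l\ge1}\deg^-(K_l)\le n^q$, then
every pin of $K_0$ is within $M$ of a pin of $K_m$.
\end{claim}

For $a\le n^q$, write $K\Rightarrow_aK'$ if there is a path of length $a$ from
$K$ to $K'$ on which all classes after the first have in-degree one. Each $K'$
has at most one $\Rightarrow_a$-predecessor. Add a counter $i\in\{0,\dots,a\}$
to the labels. Relate $(x,i)$ to $(y,i)$ if $x\sim y$, and to $(y,i+1)$ if
$x/{\sim}\to y/{\sim}$ and $y/{\sim}$ has in-degree one. On classes this gives
a forest in which each node has at most one parent, in the preceding layer. So
$(x,0)$ and $(y,a)$ are connected if and only if
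$x/{\sim}\Rightarrow_ay/{\sim}$. By Proposition~\ref{prop:stc}, the relations
$\Rightarrow_a$ are local, with a radius independent of $a$.

Let $\delta_1$ satisfy Claim~\ref{cl:pins} for $\to$ and for all
$\Rightarrow_a$. The given path has at most $q\log n$ edges into classes of
in-degree at least two. They divide it into at most $q\log n+1$ stretches of
the form $\Rightarrow_a$. So $M=\lceil2q\log n+1\rceil\delta_1$ proves the
claim.

For $0\le i\le k+1$, put $\tau_i=2\delta+2M(k+1-i)$. Call a class
\emph{$i$-spread} if it has $i$ pins with pairwise distances greater than
$\tau_i$. This property is local. Every class is $0$-spread, and none is
$(k+1)$-spread. Let
\[
 X_{p,i}=\{(x,\ell)\mid \ell\le n^q,\ \ell<\eta^p,\
 x/{\sim}\text{ is $i$-spread},\ (x/{\sim},\ell)\in X\}.
\]
The sets $X_{0,i}$ and $X_{p,k+1}$ are empty, and $n^q<\eta^p$ for a constant
$p$. It therefore suffices to show that $X_{p,i}$ is local if $X_{p-1,0}$ and
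$X_{p,i+1}$ are. This induction has boundedly many steps.

Put $d=d_0+\delta+M+\tau_0$, and fix a configuration $x$ whose class $K$ is
$i$-spread. Call a class \emph{inner} if it has a member inside
$B_d(\tilde x)$, and \emph{outer} otherwise. By Claim~\ref{cl:rep}, an outer
class has a pin outside $B_d(\tilde x)$. We define a relation $X^x$ on pairs
$(K',\ell')$ with $K'$ inner by the rule \eqref{eq:X}, with one change. To
decide whether a successor $K''$ with its reduced resource is counted, we
consult
\begin{itemize}
\item $X_{p-1,0}$, if the edge to $K''$ is heavy;
\item $X_{p,i+1}$, if the edge is light and $K''$ is outer;
\item $X^x$, if the edge is light and $K''$ is inner.
\end{itemize}

Let $\ell\le n^q$ and $\ell<\eta^p$. We check that $X^x$ agrees with $X$ on all
pairs that this recursion reaches from $(K,\ell)$. After a heavy edge, the
resource is less than $\eta^{p-1}$, so $X_{p-1,0}$ gives the right answer.
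Suppose an outer class $K''$ is reached along light edges with positive
resource. Then the length of the path and its product of in-degrees are at most
$\ell$, so Claim~\ref{cl:drift} applies. The $i$ spread pins of $K$ yield $i$
pins of $K''$ in $B_{\delta+M}(\tilde x)$ with pairwise distances greater than
$\tau_i-2M=\tau_{i+1}$. Together with a pin outside $B_d(\tilde x)$, they show
that $K''$ is $(i+1)$-spread. So $X_{p,i+1}$ gives the right answer. It also
does so if the resource is zero. Induction on the resource now gives the
agreement.

For an inner class with representative $y$ and for a resource $\ell'$, the
numbers of counted successors of the first two kinds are local functions of
$(x,y,\ell')$. Let $r$ be a moderate radius of locality for these two
functions, for $\sim$, $\to$, $\lab$ and $\deg^-$, and for being $i$-spread.
Suppose $x\approx_{d+r}x'$. Then the class of $x'$ is $i$-spread as well. By
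Lemma~\ref{lem:basic}(1), the isomorphism induces a bijection between the inner
classes for $x$ and those for $x'$. This bijection preserves edges, in-degrees,
labels and the two functions. So it maps $X^x$ to $X^{x'}$, and it maps $K$ to
the class of $x'$. Hence $X_{p,i}$ is $(d+r)$-local.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Choose $k\ge1$ so that, for each $\mathsf{lrec}$-subformula of $\varphi$, the
length of $\bar u$ plus the number of parameters is at most $k$. Let
$t\ge4k+3$ be prime. We show by induction that every subformula defines a local
relation, where the values of number variables are placed in the label.

Atomic formulae and Boolean connectives are immediate. Quantifiers and counting
are covered by Lemma~\ref{lem:basic}(3). For an $\mathsf{lrec}$-subformula, let
configurations consist of values for $\bar u$ and for the parameters, padded
with dummy parameters to $k$ vertices. Relate two configurations only if their
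parameters agree. The resulting directed graph of classes is the disjoint
union, over all parameter values, of the graphs in the semantics of the
subformula. Its equivalence relation is local by Proposition~\ref{prop:stc}.
Its edges and labels are then local by Lemma~\ref{lem:basic}(3), and
Proposition~\ref{prop:lrec} applies.
\end{proof}

\section{Inexpressibility Results and the Dichotomy}\label{sec:cons}

\begin{theorem}\label{thm:planar}
\LREC\ does not capture \LOGSPACE\ on the class of planar graphs of maximum
degree at most three.
\end{theorem}

\begin{proof}
Let $\mathcal P$ be the class of graphs isomorphic to $G_{t,h}-e$ for some prime
$t\ge5$, some $h\ge1$ and some top edge $e$. The number of vertices determines
$t$ and $h$, and the graphs $G_{t,h}-e$ can be constructed in logarithmic
space. Planarity \cite{AM04,Rei08} and isomorphism of planar graphs
\cite{DLNTW} are in \LOGSPACE. Hence so is $\mathcal P$.

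Suppose a sentence defines $\mathcal P$ on planar graphs of maximum degree at
most three. Replace each atom $E(x,y)$ in it by
$E(x,y)\wedge\{x,y\}\ne\{u,v\}$, with new variables $u,v$. The resulting formula
$\psi(u,v)$ holds for an edge $uv$ of $G=G_{t,h}$ if and only if
$G-uv\in\mathcal P$. Take $t$ and $r=h^c$ from Theorem~\ref{thm:local}, with
$h$ large. Let $j$ be least with $2^j>2(r+1)$.

Let $e'$ be a $j$-link inside a $(j+1)$-cell. A top edge is a $j$-link too, and
charts show that the ends of any two $j$-links are $r$-copies of each other. So
$G-e'\in\mathcal P$, that is, $G-e'\cong G-e$ for a top edge $e$. As $G$ is
cubic, this isomorphism is an automorphism of $G$ that maps $e'$ to $e$. But
$e'$ lies on a cycle inside its $(j+1)$-cell, of length at most
$t^{j+2}=h^{O(1)}$. A cycle through $e$ uses a second top edge, so it has length
at least $2^h$. This is a contradiction.
\end{proof}

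\begin{theorem}\label{thm:reach}
Neither reachability in directed graphs nor planarity is definable in \LREC.
\end{theorem}

\begin{proof}
Given $G$, consider the directed acyclic graph on $V\times\{0,\dots,n\}$ with an
edge from $(u,i)$ to $(v,i+1)$ whenever $u=v$ or $uv\in E$. If directed
reachability were definable, closure under transductions would give a formula
$\psi(u,v,p)$ expressing $\dist(u,v)\le p$. Take $t$ and $r=h^c$ for $\psi$
from Theorem~\ref{thm:local}, and take $u,v$ in $G_{t,h}$ at distance $2r+2$.
By Lemma~\ref{lem:basic}(4) there is a $v'\approx_rv$ with
$\dist(u,v')>2r+2$. By Lemma~\ref{lem:basic}(2) we have $uv\approx_ruv'$, a
contradiction.

If planarity were definable, some formula $\psi(x_1,x_2,x_3,x_4)$ would state
that replacing the edges $x_1x_2,x_3x_4$ by $x_1x_3,x_2x_4$ gives a planar
graph. Take $t$ and $r=h^c$ for this formula. Let $uv$ and $u'v'$ be the top
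edges at terminals $0$ and $1$, with $u,u'$ in the same $h$-cell. These edges
have distance at least $2^h$, and $u'v'\approx_rv'u'$. Hence
$uvu'v'\approx_ruvv'u'$. The first tuple gives a planar graph, since the two
edges lie on a common face. For the second tuple, contract the $(h-1)$-cells.
This leaves two $t$-cycles joined by a matching in which two consecutive edges
are crossed. That graph has the M\"obius ladder on eight vertices as a minor,
so it is not planar.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\mathcal C$ be a class of graphs that is closed under taking minors, or
merely under taking topological minors. Then \LREC\ captures \LOGSPACE\ on
$\mathcal C$ if and only if $\mathcal C$ has bounded tree width.
\end{theorem}

\begin{proof}
If the tree width is bounded, apply Theorem~\ref{thm:tw}. Otherwise, by the
grid theorem \cite{RS86}, every planar graph is a minor of a graph in
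$\mathcal C$. A minor of maximum degree at most three is also a topological
minor \cite{Die}. So $\mathcal C$ contains all planar graphs of maximum degree
at most three, and Theorem~\ref{thm:planar} applies.
\end{proof}

\section{Conclusion}\label{sec:concl}

We have determined the minor-closed classes on which \LREC\ captures \LOGSPACE.
They are the classes that exclude a planar graph. This contrasts with
fixed-point logic with counting, which captures \PTIME\ as soon as any graph is
excluded.

Planar graphs can be canonised in logarithmic space, so the failure on them is
due to the logic. It would be interesting to find a natural extension of \LREC\
that captures \LOGSPACE\ there. By Theorem~\ref{thm:local}, such an extension
must be able to express non-local properties of the graphs $G_{t,h}$. We do not
know whether choiceless logarithmic space \cite{GS19} can do so. We also leave
open whether Theorem~\ref{thm:tw} extends to classes of bounded clique width.

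\begin{thebibliography}{99}

\bibitem{AM04} E.~Allender and M.~Mahajan. The complexity of planarity testing.
\emph{Information and Computation} 189, 2004.

\bibitem{BGKO} S.~van Bergerem, M.~Grohe, S.~Kiefer and L.~Oeljeklaus.
Simulating logspace-recursion with logarithmic quantifier depth. In \emph{LICS},
2023. arXiv:2304.12948.

\bibitem{CDM} P.-E.~Caprace and T.~De Medts. Simple locally compact groups
acting on trees and their germs of automorphisms. \emph{Transformation Groups}
16, 2011. arXiv:1002.0220.

\bibitem{CR80} S.~A.~Cook and C.~W.~Rackoff. Space lower bounds for maze
threadability on restricted machines. \emph{SIAM Journal on Computing} 9, 1980.

\bibitem{DLNTW} S.~Datta, N.~Limaye, P.~Nimbhorkar, T.~Thierauf and F.~Wagner.
Planar graph isomorphism is in log-space. In \emph{CCC}, 2009.

\bibitem{DS22} A.~Dawar and F.~Ferreira Santos. Separating LREC from LFP. In
\emph{LICS}, 2022. arXiv:2107.05296.

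\bibitem{Die} R.~Diestel. \emph{Graph Theory}. Springer, 5th edition, 2017.

\bibitem{ES17} M.~Elberfeld and P.~Schweitzer. Canonizing graphs of bounded
tree width in logspace. \emph{ACM Transactions on Computation Theory} 9, 2017.
arXiv:1506.07810.

\bibitem{EI00} K.~Etessami and N.~Immerman. Tree canonization and transitive
closure. \emph{Information and Computation} 157, 2000.

\bibitem{GMT} H.~Gazit, G.~L.~Miller and S.-H.~Teng. Optimal tree contraction
in the EREW model. In \emph{Concurrent Computations}, Plenum, 1988.

\bibitem{GS19} E.~Gr\"adel and S.~Schalth\"ofer. Choiceless logarithmic space.
In \emph{MFCS}, 2019.

\bibitem{Gro98} M.~Grohe. Fixed-point logics on planar graphs. In \emph{LICS},
1998.

\bibitem{Gro17} M.~Grohe. \emph{Descriptive Complexity, Canonisation, and
Definable Graph Structure Theory}. Cambridge University Press, 2017.

\bibitem{GGHL} M.~Grohe, B.~Gru\ss ien, A.~Hernich and B.~Laubner. L-recursion
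and a new logic for logarithmic space. \emph{Logical Methods in Computer
Science} 9(1:11), 2013. arXiv:1212.6567.

\bibitem{GK21} M.~Grohe and S.~Kiefer. Logarithmic Weisfeiler--Leman identifies
all planar graphs. In \emph{ICALP}, 2021.

\bibitem{GM99} M.~Grohe and J.~Mari\~no. Definability and descriptive
complexity on databases of bounded tree-width. In \emph{ICDT}, 1999.

\bibitem{Gru19} B.~Gru\ss ien. Capturing logarithmic space and polynomial time
on chordal claw-free graphs. \emph{Logical Methods in Computer Science} 15(3),
2019. arXiv:1802.10331.

\bibitem{Imm87} N.~Immerman. Languages that capture complexity classes.
\emph{SIAM Journal on Computing} 16, 1987.

\bibitem{Lib04} L.~Libkin. \emph{Elements of Finite Model Theory}. Springer,
2004.

\bibitem{Lin92} S.~Lindell. A logspace algorithm for tree canonization. In
\emph{STOC}, 1992.

\bibitem{LPPS} D.~Lokshtanov, M.~Pilipczuk, M.~Pilipczuk and S.~Saurabh.
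Fixed-parameter tractable canonization and isomorphism test for graphs of
bounded treewidth. \emph{SIAM Journal on Computing} 46, 2017. Section numbers
refer to arXiv:1404.0818.

\bibitem{Rei08} O.~Reingold. Undirected connectivity in log-space.
\emph{Journal of the ACM} 55, 2008.

\bibitem{RS86} N.~Robertson and P.~D.~Seymour. Graph minors V. Excluding a
planar graph. \emph{Journal of Combinatorial Theory, Series B} 41, 1986.

\end{thebibliography}

\end{document}
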